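\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=151mm,hcentering,vmargin={24mm,32mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\msc}{\mathrm{MSC}}
\newcommand{\mpc}{\mathrm{MPC}}
\newcommand{\ordo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loss}{\mathrm{loss}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Size and time in the descriptive complexity of distributed circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how fast programs of modal substitution calculus MSC can simulate message passing circuits. The known linear size translation loses a factor exponential in the identifier length $\ell$. We keep the size linear and reduce this factor to the depth of the circuit plus a polynomial in $\log\ell$ and the degree bound $\Delta$. For programs of size $s$ that are at least polylogarithmically larger than the circuit, we show that the worst-case cost of simulating one exchange of messages is $1+\Delta^2\ell/s$ rounds, up to polylogarithmic factors. As an application, logarithmic size programs colour $n$-node graphs of bounded degree in $(\log\log n)^{\ordo(1)}$ rounds.
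\end{abstract}

\textbf{Keywords:} descriptive complexity, distributed computing, modal logic, superimposed codes

\section{Introduction}

In distributed computing, the nodes of a network solve a common task by exchanging messages with their neighbours. Descriptive complexity asks which logics define the same tasks, and at what cost. A logic with recursion has two natural costs: the size of a program and the number of rounds for which it runs.

Ahvonen, Heiman, Hella and Kuusisto \cite{ahhk} studied networks with identifiers in which every node runs the same Boolean circuit, called a \emph{message passing circuit} or $\mpc$. They proved that an $\mpc$ of constant fan-in translates into a program of \emph{modal substitution calculus} $\msc$ of linear size. They also gave a converse translation, which is linear when the degree is bounded.

The translation into $\msc$ is, however, slow. For a circuit of depth $d$ and identifiers of $\ell$ bits, it multiplies the computation time by $\ordo(d+2^\ell)$ \cite[Theorem 5.5]{ahhk}. A circuit receives its messages separately, ordered by the identifiers of the senders, whereas a diamond reveals only their disjunction. The program of \cite{ahhk} separates the messages by counting through all possible identifiers. In a network of $n$ nodes we have $2^\ell\ge n$, so even a constant time algorithm turns into one that takes at least linear time.

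In this paper, we remove the exponential loss and bound the remaining loss from both sides. We call the factor by which time is multiplied the \emph{delay}. Below, $\Delta$ bounds the out-degree, $\lambda=\lceil\log(\Delta+\ell)\rceil$, and $c$ is an absolute constant.

\smallskip\noindent
\textbf{Theorem \ref{thm:upper}.} \emph{Let $C$ be an $\mpc$ of constant fan-in, size $m$ and depth $d$.
\begin{enumerate}
\item[(a)] Some $\msc$-program of size $\ordo(m)$ simulates $C$ with delay $\ordo(d+\Delta^4\lambda^c)$. If $m\ge\Delta\lambda^3$, the delay is $\ordo(d+\Delta^2\lambda^c)$.
\item[(b)] For every $s\ge m+\Delta\lambda^3$, some $\msc$-program of size $\ordo(s)$ simulates $C$ with delay $\ordo\big(d+(1+\Delta^2\ell/s)\lambda^c\big)$.
\end{enumerate}}

\noindent
\textbf{Theorem \ref{thm:lower}} (short form)\textbf{.} \emph{Let $\Delta\ge4$ and $\ell\ge16\log\Delta$. There is an $\mpc$ of size $\ordo(\Delta+\ell)$ and depth $\ordo(\lambda)$ such that every $\msc$-program of size $s$ simulating it has delay $\Omega\big(\Delta^2\ell/(s\log\Delta)\big)$.}

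\smallskip
The main setting of \cite{ahhk} has fixed $\Delta$ and $\ell=\lceil\log n\rceil$. There the delay drops from $\ordo(d+n)$ to $\ordo(d)+(\log\log n)^{\ordo(1)}$, and the size remains linear. For growing $\Delta$, the second theorem shows that the term $\Delta^2\ell/s$ in (b) is optimal up to a power of $\lambda$. Taking $\ell=\Delta^2$ shows that the exponent $2$ in (a) cannot be lowered. We do not obtain matching bounds for sizes below $\Delta\lambda^3$, a threshold that exceeds $m$ by at most the factor $\lambda^3$. Also, the earlier bound can still be the better one when $\ell=\ordo(\log\Delta)$.

\medskip\noindent
\textbf{Related work.} Modal logics were linked to constant time distributed algorithms in \cite{hella}, and $\msc$ was introduced in \cite{kuusisto} to characterize finite message passing automata. For later work on $\msc$ and on the related logics for graph neural networks, see \cite{game,survey}. The closest result to ours is the theorem of \cite{ahhk} quoted above. We know of no later improvement of its time bound.

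A diamond behaves like the channel of a \emph{beeping network} \cite{cornejo}. In that model, Davies \cite{davies} simulates a round of $\ordo(\log n)$-bit broadcasts in $\ordo(\Delta\log n)$ steps using randomness. Garncarek, Kowalski, Kutten and Mosteiro \cite{gkkm} deterministically broadcast $B$ bits in $\ordo(B\Delta^2\log n)$ steps and learn neighbourhoods in $\ordo(\Delta^2\log^2n)$ steps. These bounds do not charge for memory or local computation, which are the main obstacles here. A program of size $s$ has at most $s$ bits of memory. It may thus have to sort $\Delta$ identifiers while being able to store only a constant number of them. Moreover, in a directed graph it cannot ask its neighbours any questions.

Several of our ingredients are known. Superimposed codes built from polynomials go back to Kautz and Singleton \cite{ks}, and random inner codes were used with Reed--Solomon codes in \cite{thommesen,inr}. Sending a string together with its complement is a standard way to detect collisions; see, e.g., \cite{gkkm}. Coded messages are sent in collision-free positions in \cite{bondorf,davies}. Linking the pieces of a string by attaching the hash values of other pieces is an idea from sparse recovery \cite{glps,lnnt}. The new part of the upper bound is a deterministic procedure that gives each neighbour a short name, and then sorts the neighbours through these names, in about $\Delta+\ell$ bits of memory.

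The length of superimposed codes is bounded from below in \cite{dr,ruszinko,furedi}, and our Lemma \ref{lem:cover} adapts F\"uredi's argument. We iterate it along a tree, so that the bound applies to arbitrary programs and accumulates over rounds.

\section{Preliminaries}

Logarithms have base two. Let $\Pi$ be a finite ordered set of proposition symbols, $\ell$ of which are distinguished. In a \textbf{Kripke model} $(W,R,V)$ over $\Pi$, the truth values of the distinguished symbols at a node form its \textbf{identifier}. The truth values of all symbols form its \textbf{local input}. The \textbf{neighbours} of $v$ are the nodes $v'$ with $(v,v')\in R$, listed in the lexicographic order of their identifiers. As in \cite{ahhk}, we work with the class $\mathcal K(\Pi,\Delta)$ of finite models with pairwise distinct identifiers and out-degree at most $\Delta$. We assume $\Delta,\ell\ge1$ and write $\lambda=\lceil\log(\Delta+\ell)\rceil$.

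\subsection{Logics}

A \textbf{schema} is built from $\top$, symbols in $\Pi$ and \textbf{head predicates} using $\neg$, $\wedge$ and $\Diamond$. Here $\Diamond\varphi$ holds at a node if $\varphi$ holds at some neighbour. An \textbf{$\msc$-program} has, for each head predicate $H$, a \textbf{terminal clause} $H(0)\mathrel{:-}\varphi$ and an \textbf{iteration clause} $H\mathrel{:-}\psi$, where $\varphi$ contains no head predicates. In round $0$, the value of $H$ is that of $\varphi$. In round $t+1$, it is that of $\psi$, with the head predicates interpreted as in round $t$.

Some head predicates are marked as \textbf{attention} or \textbf{print} predicates. A node \textbf{outputs} in the first round in which an attention predicate holds there, and the output is the string of values of the print predicates. The \textbf{size} of a program is the number of occurrences of symbols and operators in it.

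\subsection{Circuits and delay}

An \textbf{$\mpc$ for $(\Pi,\Delta)$} with state length $k\geq 1$ is a circuit over $\wedge,\vee,\neg$ with $|\Pi|+k(\Delta+1)$ inputs and $k$ outputs. Its \textbf{size} $m$ counts all gates, including the inputs, so
\begin{equation}\label{eq:m}
m\ge\ell+\Delta k .
\end{equation}
Its \textbf{depth} is the length of its longest path. The state of a node in round $t+1$ is the value of the circuit on the local input of the node, its own state in round $t$, and the states of its neighbours in round $t$, in order. Missing neighbours contribute zeros. In round $0$, all state inputs are zero. Outputs are determined by attention and print bits of the state, as for programs. Our implicit constants may depend on the bound on the fan-in.

\begin{definition}
A program and an $\mpc$ are \textbf{equivalent} if at every node of every model in $\mathcal K(\Pi,\Delta)$ they give the same output or both give none. The program \textbf{simulates the circuit with delay} $D\ge1$ if, in addition, it outputs by round $D(t+1)$ wherever the circuit outputs in round $t$.
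\end{definition}

\section{Running parallel machines in MSC}\label{sec:machines}

We describe our algorithms for an auxiliary machine model, which we then compile into $\msc$.

Fix a large absolute constant $A$. By Linnik's theorem \cite{linnik}, the least prime $q\equiv1\pmod{2^{A\lambda}}$ is at most $2^{\ordo(A\lambda)}$. Let $w=\lceil\log q\rceil$, so that $w=\Theta(\lambda)$. A \textbf{word} is a string of $w$ bits. All addresses, counters and degrees used below are bounded by a fixed polynomial in $\Delta+\ell$ and $A$. We choose $A$ so that they are less than $2^{A\lambda}$.

\begin{definition}
Let $M$ be a power of two. A \textbf{listening machine of width $M$} is a synchronous parallel random access machine with $M$ processors and $\ordo(M)$ one-word cells, allowing concurrent reads and exclusive writes. The processors run a fixed program with the usual arithmetic and bitwise operations. They know their indices and $\ordo(1)$ parameter words.

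Every node of the model runs a copy of the machine. There are three special arrays $X,Y,Z$ of $M$ cells, and a fixed map $\gamma$ from $\{0,\dots,Mw-1\}$ to itself. After every step,
\begin{enumerate}
\item $Y$ is set to the bitwise disjunction of the arrays $X$ of the neighbours, and
\item for each $i$, bit $i$ of $Z$ is set to bit $\gamma(i)$ of the node's own array $X$.
\end{enumerate}
\end{definition}

The following two lemmas rest on standard techniques and are proved in the appendix. The purpose of $\gamma$ is to store a table in the wiring of the program.

\begin{lemma}\label{lem:compile}
A listening machine of width $M$ can be simulated by $\msc$-clauses of total size $\ordo(Mw)$. The memory is kept in fixed head predicates. Each step takes $w^{\ordo(1)}$ rounds, and this number is the same for all steps and all nodes.
\end{lemma}

\begin{lemma}\label{lem:tools}
A listening machine of width $M$ can do each of the following in $w^{\ordo(1)}$ steps.
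\begin{enumerate}
\item Sort $\ordo(M)$ items of $\ordo(1)$ words each, or compute prefix sums of $\ordo(M)$ words.
\item Evaluate a polynomial over $\mathbb F_q$ with at most $L$ coefficients at up to $L$ points, or interpolate it from $L$ points. This uses $\ordo(L)$ processors and cells, so instances of total size $\ordo(M)$ can run side by side.
\item Evaluate a fixed polynomial $g$ with $3\ell$ coefficients at $\ordo(M)$ points, provided that $Mw$ is at least a suitable constant times $\Delta+\ell$ and that $\gamma$ is chosen suitably.
\end{enumerate}
\end{lemma}

To \textbf{send} a string in a region of $X$ means to write the string there, followed by its bitwise complement. A node that sends nothing writes zeros. The corresponding region of $Y$ then consists of a string and its complement precisely when at least one neighbour sent something and all those that did sent the same string. In this case, the region is \textbf{readable}.

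We give each subroutine a fixed number of steps and let it idle if it finishes early. The schedule of transmissions will depend only on the parameters, so all nodes follow it together.

\section{Separating messages with diamonds}

In the \textbf{exchange task}, every node holds its identifier and a $k$-bit message. It must list the messages of its neighbours in order and pad the list with zeros to $\Delta k$ bits. We describe the algorithms from the viewpoint of one receiving node, and we write $S$ for the set of identifiers of its neighbours.

\subsection{Hashing identifiers}

Let $r$, $E$ and $Q$ be the least powers of two such that
\[
r(w-1)\ge\ell,\qquad E\ge\ell,\qquad Q\ge80\Delta w .
\]
Let $N=QE=2^\nu$. Then $r\le E$, $N=\ordo(\Delta\ell w)$, $N<q$ and $\nu\le w$.

We cut an identifier $x$ into blocks of $w-1$ bits and regard them as the coefficients of a polynomial $f_x$ over $\mathbb F_q$ of degree less than $r$. In the same way, the message of the node $x$ gives a polynomial $\mu_x$ with $\kappa=\lceil k/(w-1)\rceil$ coefficients. The numbers $0,\dots,N-1$ are called \textbf{seeds}. Given a polynomial $g$, the \textbf{slot} of $x$ at the seed $a$ is
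\[
h_x(a)=\big(g(a)f_x(a)\bmod q\big)\bmod Q .
\]

\begin{lemma}\label{lem:hash}
Let $g$ have $3\ell$ independent, uniformly random coefficients. With probability at least $1-2^{-\ell}$, any two distinct identifiers have the same slot at no more than $10E$ seeds.
\end{lemma}

\begin{proof}
Fix $x\ne y$. There are fewer than $r\le E$ seeds with $f_x(a)=f_y(a)$. At any other seed, $g(a)(f_x(a)-f_y(a))$ is uniform in $\mathbb F_q$. If the slots are equal, this value is congruent to a multiple of $Q$ in the interval $(-q,q)$. That has probability at most $2/Q+1/q\le3/Q$.

Let $J$ count these other seeds with equal slots, and let $t=3\ell\le3E$. Any $t$ values of $g$ at distinct seeds are independent. The expectation of $\binom Jt$ is therefore at most $\binom Nt(3/Q)^t\le(3E)^t/t!$. If $J\ge9E$, then $\binom Jt\ge(6E)^t/t!$. By Markov's inequality, $J\ge9E$ has probability at most $2^{-3\ell}$. There are fewer than $2^{2\ell}$ pairs $x,y$.
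\end{proof}

We fix such a $g$ once and for all. A seed $a$ is \textbf{clear} for $x\in S$ if $h_y(a)\ne h_x(a)$ for all other $y\in S$. For every $S$ and $x\in S$, the fraction of seeds that are not clear for $x$ is at most
\begin{equation}\label{eq:eps}
\frac{10\Delta E}{N}\le\varepsilon:=\frac1{8w}.
\end{equation}
This already gives a simple algorithm, which we need only for very small circuits.

\begin{lemma}\label{lem:slow}
For $k\le\lambda^3$, a listening machine with $Mw=\ordo(\ell+\Delta k)$ solves the exchange task in $\Delta^3\ell\,\lambda^{\ordo(1)}$ steps.
\end{lemma}

\begin{proof}
Take $Mw$ to be a large constant times $\ell+\Delta k$, which is possible since $w=\ordo(\Delta+\ell)$. We make $\Delta$ passes through all pairs $(a,\sigma)$ of a seed and a slot. At $(a,\sigma)$, each node $x$ with $h_x(a)=\sigma$ sends its identifier and message. A readable transmission consists of the identifier and message of a neighbour, and by \eqref{eq:eps} every neighbour is heard in every pass.

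In pass $i$, the receiver keeps the least identifier greater than those kept in earlier passes. It writes the accompanying message as block $i$ of the result, or zeros if there is no such identifier. Apart from the result, only $\ordo(1)$ identifiers and messages are stored at a time. The total time is $\Delta NQw^{\ordo(1)}$.
\end{proof}

\subsection{Naming the neighbours}

To go faster, we let the nodes send only a few words at each seed. The receiver must then work out which transmissions come from the same neighbour. Each transmission will point to the slots of its sender at $\nu$ other seeds. We show how to find, for each neighbour, a starting point from which these pointers lead to most of its transmissions.

The \textbf{record} of $x$ at the seed $a$ is
\[
\big(f_x(a),\ \mu_x(a),\ h_x(a\oplus2^0),\dots,h_x(a\oplus2^{\nu-1})\big),
\]
where $\oplus$ is bitwise exclusive or. To \textbf{read} the seed $a$, we reserve one region for each slot, and each node $x$ sends its record in the region $h_x(a)$.

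A \textbf{token} is a pair $(a,\sigma)$ of a seed and a slot. It \textbf{belongs to} $x\in S$ if $h_x(a)=\sigma$; we also say that $x$ is an \textbf{owner} of it. It is \textbf{readable} if its region is readable when $a$ is read. A readable token has an owner and shows the record of each of its owners. If $a$ is clear for $x$, then $(a,h_x(a))$ is readable and $x$ is its only owner.

A \textbf{cube of height $t$} is a set of $2^t$ seeds that agree outside their $t$ lowest bits. A cube of positive height has two \textbf{halves}, which are cubes of height $t-1$.

Let $U$ be a cube of height $t$, let $\tau=(a,\sigma)$ with $a\in U$, and let $e\in U$. Let $a_i$ be the seed that has the $i$ lowest bits of $e$ and the other bits of $a$. Thus $a_0=a$ and $a_t=e$. The \textbf{walk} from $\tau$ to $e$ starts with $\tau_0=\tau$ and stops at the first token that is not readable. If $i<t$ and $\tau_i$ is readable, then $\tau_{i+1}=\tau_i$ when $a_{i+1}=a_i$. Otherwise $a_{i+1}=a_i\oplus2^i$, and $\tau_{i+1}$ is the token at $a_{i+1}$ given in the record of $\tau_i$.

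We say that $\tau$ \textbf{reaches} $e$ if $\tau_0,\dots,\tau_t$ are all readable, and we then write $\tau[e]=\tau_t$. Let $\loss(\tau,U)$ be the fraction of seeds in $U$ that $\tau$ does not reach. Let $\delta_x(U)$ be the fraction of seeds in $U$ that are not clear for $x$.

\begin{lemma}\label{lem:walk}
Suppose that $\tau$ belongs to $x$ and has its seed in the cube $U$.
\begin{enumerate}
\item If $\tau$ reaches $e\in U$, then $\tau[e]=(e,h_x(e))$.
\item If $U'$ is the half of $U$ containing the seed of $\tau$, then $\loss(\tau,U)\le\loss(\tau,U')+\delta_x(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A readable token of $x$ shows the record of $x$. By induction, every token on the walk belongs to $x$, which proves the first claim.

Let $U$ have height $t$. A seed in $U'$ is reached in $U$ exactly when it is reached in $U'$. The walk to $e\in U\setminus U'$ is the walk to $e\oplus2^{t-1}\in U'$ followed by one step. So $\tau$ reaches $e$ if it reaches $e\oplus2^{t-1}$ and $e$ is clear for $x$. The number of unreached seeds in $U$ is therefore at most $2\,\loss(\tau,U')|U'|+\delta_x(U)|U|$.
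\end{proof}

We now define a list $\cL(U)$ of tokens for every cube $U$. If $U=\{a\}$, the list consists of the readable tokens at $a$. Otherwise, the \textbf{candidates} for $U$ are the tokens in the lists of its two halves, and we proceed as follows.
\begin{enumerate}
\item Rank the candidates by increasing $\loss(\tau,U)$, breaking ties in a fixed way.
\item For each $e\in U$ and each token of the form $\tau[e]$ with $\tau$ a candidate, give one point to the first candidate in the ranking whose walk to $e$ ends in this token.
\item Let $\cL(U)$ consist of the candidates with more than $|U|/2$ points.
\end{enumerate}
The tokens in the list of the cube of all seeds are called \textbf{names}.

\begin{lemma}\label{lem:names}
Every list $\cL(U)$ has at most $\Delta$ tokens. Every name has exactly one owner, and every $x\in S$ has exactly one name. Every name reaches at least $7N/8$ seeds.
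\end{lemma}

\begin{proof}
All listed tokens are readable and thus have owners. We first show that no two tokens in one list have a common owner. This is clear for height $0$. For positive height, consider two candidates that belong to $x$. At a seed $e$, either of them can get a point only for the token $(e,h_x(e))$, and only one of them gets it. So they cannot both have more than $|U|/2$ points. It follows that $|\cL(U)|\le|S|\le\Delta$.

Now fix $x\in S$. Start from the cube $U_\nu$ of all seeds and repeatedly pass to a half with the smaller value of $\delta_x$. By \eqref{eq:eps}, this gives cubes $U_\nu\supset\dots\supset U_0$ with $\delta_x(U_t)\le\varepsilon$ for all $t$. We prove by induction that $\cL(U_t)$ contains a token of $x$ with loss at most $t\varepsilon$ in $U_t$.

The only seed in $U_0$ is clear for $x$, which settles $t=0$. Let $t>0$. By the induction hypothesis and Lemma \ref{lem:walk}, some candidate for $U_t$ belongs to $x$ and has loss at most $t\varepsilon$. Let $\tau$ be the first candidate in the ranking that belongs to $x$. Its loss is also at most $t\varepsilon$.

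Suppose that $\tau$ reaches a seed $e$ that is clear for $x$. If a candidate $\tau'$ satisfies $\tau'[e]=\tau[e]$, then each owner $y$ of $\tau'$ has $h_y(e)=h_x(e)$ by Lemma \ref{lem:walk}, and so $y=x$. Hence $\tau'$ does not precede $\tau$, and $\tau$ gets a point at $e$. In total, $\tau$ gets at least $(1-(t+1)\varepsilon)|U_t|>|U_t|/2$ points, so it is kept. This completes the induction.

Thus $x$ has a name with loss at most $\nu\varepsilon\le1/8$, and by the first paragraph it has no other name. If this name had a second owner, none of the seeds it reaches would be clear for $x$, contradicting \eqref{eq:eps}.
\end{proof}

\subsection{Working with little memory}

The receiver cannot store what it hears at all seeds, so it reads them in groups, and it reads each seed several times. Assume from now on that
\begin{equation}\label{eq:M}
M\ge\max\{2(w+2)Q,\ r,\ \Delta\kappa\}
\end{equation}
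and that $M$ is large enough for Lemma \ref{lem:tools}(3). Let $b$ be the largest power of two with $b\le N$ and $2(w+2)Qb\le M$.

A \textbf{batch} is a set of $b$ seeds. The regions for all seeds of a batch fit into $X$. A sender computes its records by evaluating $f_x$, $\mu_x$ and $g$ at $\ordo(bw)$ points. By Lemma \ref{lem:tools}, a batch can therefore be read in $w^{\ordo(1)}$ steps. Note that $\Delta b$ and $\Delta w$ are both $\ordo(M)$.

\begin{lemma}\label{lem:sweep}
Let $U$ be a cube with $|U|\ge b$, and let at most $2\Delta$ tokens with seeds in $U$ be given. In $(|U|/b)w^{\ordo(1)}$ steps, the machine can go through a fixed partition of $U$ into batches, in a fixed order, so that the following holds. While at a batch, it knows for each given token $\tau$ and each $e$ in the batch whether $\tau$ reaches $e$. If so, it also knows $\tau[e]$ and its record.
\end{lemma}

We call this procedure a \textbf{sweep} of $U$.

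\begin{proof}
Let $|U|=2^jb$. For $0\le i\le j$ and $0\le\pi<2^i$, let
\[
U(i,\pi)=\{a\in U\mid a\equiv\pi \pmod{2^i}\}.
\]
These sets form a binary tree under inclusion, and its leaves are batches. For a given $\tau$, the walks to all $e\in U(i,\pi)$ share their first $i$ steps. The rest of each walk, starting from $\tau_i$, stays within $U(i,\pi)$.

We traverse the tree depth first. On entering $U(i,\pi)$, we know for each given $\tau$ either $\tau_i$ or that its walk has stopped. If $i<j$, we read $U(i,\pi)$ batch by batch and extract from the records of the tokens $\tau_i$ the corresponding information for both children. If $i=j$, we read $U(i,\pi)$ at once. We then complete all the at most $2\Delta b$ walks in parallel, using the records now in memory.

Each level of the tree partitions $U$, so we read $(j+1)|U|/b$ batches, and their order is independent of the tokens. Besides the current batch, we store $\ordo(\Delta)$ words for each set on the current branch. This is $\ordo(\Delta w)$ words in total.
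\end{proof}

\begin{lemma}\label{lem:fast}
Let $k\le\Delta\ell$ and $\ell+\Delta k+\Delta\lambda^3\le s\le3\Delta^2\ell+\Delta\lambda^3$. A listening machine with $Mw=\ordo(s)$ solves the exchange task in $(1+\Delta^2\ell/s)\lambda^{\ordo(1)}$ steps.
\end{lemma}

\begin{proof}
Take $Mw$ to be a large constant times $s$. Since $Q=\ordo(\Delta w)$, the assumptions on $M$ hold, and
\[
N/b=\ordo(1+NQw/M)=\ordo(1+\Delta^2\ell w^4/s).
\]
It thus suffices to use $(N/b)w^{\ordo(1)}$ steps. There are three phases.

\emph{Computing the names.} A cube of size $b$ is read as a single batch. The lists of all its subcubes are then computed in memory, one height at a time. At each height, there are at most $2\Delta b$ pairs consisting of a candidate for a subcube and a seed of that subcube. We compute their walks in parallel, and we obtain the losses, rankings and points by sorting and prefix sums.

Larger cubes are treated recursively, one half after the other, with a stack of $\ordo(\Delta w)$ words. When the lists of both halves of $U$ are known, one sweep of $U$ gives the losses of the candidates and a second sweep gives their points. The cubes of each height partition the seeds, so the phase takes $(N/b)w^{\ordo(1)}$ steps.

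From now on, we sweep the cube of all seeds with the names as the given tokens. When the name of $x$ reaches $e$, we learn $f_x(e)$ and $\mu_x(e)$.

\emph{Sorting the names.} Suppose first that $M\ge\Delta r$. In one sweep, we store $r$ values of $f_x$ for every name. We interpolate all the identifiers and sort them with Batcher's network \cite{batcher}, which has $\ordo(\lambda^2)$ layers.

Suppose then that $M<\Delta r$, so that $b<r$. We use the same network, but we apply it to the names and reconstruct only two identifiers at a time. The network has fewer than $2\Delta$ wires, and unused wires carry a dummy value larger than all names. Thus a layer consists of fewer than $\Delta$ comparisons of names. We show how to perform one layer in two sweeps.

Group consecutive batches of the sweep into \textbf{blocks} of $2r$ seeds. There are $K=N/(2r)\ge Q/2$ blocks. A block \textbf{suits} a name if the name reaches at least $r$ of its seeds. A name misses at most $N/8=Kr/4$ seeds, so at most $K/4$ blocks do not suit it. For any two names, at least $K/2\ge\Delta$ blocks therefore suit both.

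In the first sweep, we count the seeds that each name reaches in the current block. At the end of the block, we assign it to some comparison that has no block yet and whose two names it suits, if there is one. Every comparison receives a block. Otherwise its at least $\Delta$ suitable blocks would all have gone to distinct other comparisons, and there are too few of those. We store the assignment in $\ordo(\Delta)$ words.

In the second sweep, we collect in each assigned block $r$ values for each of its two names. We interpolate the two identifiers, compare them and discard them. This needs $\ordo(r)$ words and $w^{\ordo(1)}$ steps per block, and there are at most $N/b$ blocks.

\emph{Receiving the messages.} We have $\kappa\le\Delta\ell\le7N/8$, so one more sweep provides $\kappa$ values of $\mu_x$ for every name. These fit into memory by \eqref{eq:M}. We interpolate the messages in parallel and write them out in the sorted order of the names.
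\end{proof}

\section{The time loss from MPC to MSC}

\subsection{The upper bound}

The program alternates between evaluating the circuit and solving the exchange task. As in \cite{ahhk}, the evaluation uses one head predicate per gate.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that the following holds for every $\mpc$ $C$ for $(\Pi,\Delta)$ of constant fan-in, size $m$ and depth $d$.
\begin{enumerate}
\item[(a)] Some $\msc$-program of size $\ordo(m)$ simulates $C$ with delay $\ordo(d+\Delta^4\lambda^c)$. If $m\ge\Delta\lambda^3$, the delay is $\ordo(d+\Delta^2\lambda^c)$.
\item[(b)] For every $s\ge m+\Delta\lambda^3$, some $\msc$-program of size $\ordo(s)$ simulates $C$ with delay $\ordo\big(d+(1+\Delta^2\ell/s)\lambda^c\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be the state length of $C$. Suppose that clauses of size $s'$ solve the exchange task for $k$-bit messages in a fixed number $D'$ of rounds. We first show that $C$ can then be simulated in size $\ordo(m+s')$ with delay $\ordo(d+D')$.

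Introduce $k$ state predicates and $\Delta k$ message predicates, all initially false. These and the proposition symbols serve as the inputs of $C$. For every other gate, introduce a predicate whose iteration clause applies the operation of the gate to its inputs. The program repeats the following period.
\begin{enumerate}
\item Wait for $d+1$ rounds, after which all gate predicates have their correct values.
\item Copy the values of the output gates to the state predicates.
\item Solve the exchange task for the new states, and copy the result to the message predicates.
\end{enumerate}
The waiting is timed by a chain of $\ordo(d)\le\ordo(m)$ predicates. The state and message predicates change only when they are copied to. By induction, the state predicates receive in period $t=0,1,\dots$ the state of $C$ in round $t$. We mark them as attention and print predicates according to $C$, in the same order. They are all false before the first copy, so the program gives the same outputs as $C$, with the claimed delay.

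We now prove (b). Let $s_0=3\Delta^2\ell+\Delta\lambda^3$. If $k\le\Delta\ell$, we apply Lemma \ref{lem:fast} with $\min\{s,s_0\}$, as permitted by \eqref{eq:m}, and compile the machine by Lemma \ref{lem:compile}.

If $k>\Delta\ell$, we cut the state into at most $2k/(\Delta\ell)$ pieces of at most $\Delta\ell$ bits. We exchange the pieces in parallel, each by its own machine with the parameter $s_0$. Since $\lambda^3=\ordo(\Delta\ell)$, we have $s_0=\ordo(\Delta^2\ell)$. The total size is thus $\ordo(\Delta k)=\ordo(m)$, and the time is $\lambda^{\ordo(1)}$.

For (a), suppose first that $m\ge\Delta\lambda^3$. Then we apply (b) with $s=2m\ge\ell$. Otherwise \eqref{eq:m} gives $k\le\lambda^3$ and $\ell\le\Delta\lambda^3$. Lemmas \ref{lem:slow} and \ref{lem:compile} then solve the exchange task in size $\ordo(m)$ and time $\Delta^4\lambda^{\ordo(1)}$.
\end{proof}

\begin{remark}
The programs are deterministic and correct on all of $\mathcal K(\Pi,\Delta)$. The only non-explicit step in their construction is the choice of $g$, which can be made at random or by exhaustive search. This step can be avoided at the price of one more factor $\Delta$ in the time of an exchange, and of $\lambda^4$ in place of $\lambda^3$.

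To do so, let $N'\ge16\Delta\ell w$ and $Q'\ge16\Delta w^2$ be least powers of two, and let $Q$ be a prime between $Q'$ and $2Q'$. Regard a seed as a pair $(a',\beta)$ with $a'<N'$ and $\beta<Q'$. Let its slot be $\sum_i z_i\beta^i\bmod Q$, where the $z_i$ are the bits of $f_x(a')$. Two identifiers then collide on a fraction at most $\ell/N'+w/Q'\le\varepsilon/\Delta$ of the seeds. So \eqref{eq:eps} holds, and the algorithms apply with $N=N'Q'$.
\end{remark}

\subsection{The lower bound}

A program of size $s$ hears at most $s$ bits per round. We show that the neighbours of a node can drown out one of their number for about $\Delta^2\ell/\log\Delta$ consecutive bits. The combinatorial core is the following lemma.

\begin{lemma}\label{lem:cover}
Let $\Delta\ge4$, $u=\lfloor(\Delta-1)/3\rfloor$, $t\ge1$ and $L=u^2t$. Let $\mathcal F$ be a set of at least $\Delta^{2t+2}$ objects $G$, each equipped with two subsets $B^0_G,B^1_G$ of a fixed $L$-element set. Then there are distinct $G_0,\dots,G_{\Delta-1}\in\mathcal F$ and bits $\beta_1,\dots,\beta_{\Delta-1}$ such that
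\[
B^0_{G_0}\cup B^1_{G_0}\subseteq\bigcup_{j=1}^{\Delta-1}B^{\beta_j}_{G_j}.
\]
\end{lemma}

\begin{proof}
Call $G$ \textbf{rare} if, for some bit $\beta$ and some $I\subseteq B^\beta_G$ with $|I|\le t$, at most $\Delta$ objects $G'$ satisfy $I\subseteq B^\beta_{G'}$. There are at most $(eL/t)^t\le\Delta^{2t}$ sets of size at most $t$, where $e$ is Euler's number. Hence at most $2\Delta^{2t+1}$ objects are rare, and at least $\Delta$ are not.

Start with $F=\emptyset$. As long as some unused $G$ and some $\beta$ satisfy $|B^\beta_G\setminus F|>ut$, use $G$ with the bit $\beta$ and add $B^\beta_G$ to $F$. Since $|F|\le u^2t$, this happens fewer than $u$ times.

Let $G_0$ be an unused object that is not rare. For each $\beta$, the set $B^\beta_{G_0}\setminus F$ splits into at most $u$ pieces of size at most $t$. Each piece is contained in $B^\beta_{G'}$ for more than $\Delta$ objects $G'$. We can therefore cover the pieces one by one with unused objects, taken with the bit $\beta$. Including $G_0$, we use at most $3u\le\Delta$ objects. We add arbitrary unused ones to get exactly $\Delta$.
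\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Delta\ge4$ and $\ell\ge16\log\Delta$, and let $\Pi$ consist of $\ell$ distinguished symbols and one more symbol $p$. There is an $\mpc$ $P$ for $(\Pi,\Delta)$ of fan-in two, size $\ordo(\Delta+\ell)$ and depth $\ordo(\lambda)$ with the following property. For every equivalent $\msc$-program of size $s$ and every integer $1\le T\le\ell/(4\log\Delta)$, there is a node in some model where $P$ outputs in round $T+1$, while the program outputs only in a round $j$ with
\[
j+1>\frac{T\Delta^2\ell}{576\,s\log\Delta}.
\]
In particular, the delay of the program is $\Omega\big(\Delta^2\ell/(s\log\Delta)\big)$.
\end{theorem}

\begin{proof}
The circuit computes parities in trees. Its state consists of three bits, updated by
\[
\mathit{on}'=1,\qquad
\mathit{done}'=\mathit{on}\wedge\bigwedge_{i\le\Delta}(\neg\mathit{on}_i\vee\mathit{done}_i),\qquad
\mathit{par}'=p\oplus\bigoplus_{i\le\Delta}\mathit{par}_i,
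\]
where the index $i$ refers to the $i$th neighbour. The attention bit is $\mathit{done}$ and the print bit is $\mathit{par}$. Unused inputs are absorbed into a conjunction that is always false. The size and depth are as claimed. At the root of a tree of height $T$ with edges directed towards the leaves, $P$ outputs in round $T+1$ the parity of the number of nodes satisfying $p$.

Fix an equivalent program of size $s$. We divide each of its rounds into $s$ \textbf{ticks}. Each occurrence of a schema $\Diamond\psi$ evaluated in the round gets its own tick, with inner occurrences before outer ones. The remaining ticks are idle. At the tick of $\Diamond\psi$, a node \textbf{beeps} if it satisfies $\psi$, and it \textbf{hears} whether some neighbour beeps.

Whether a node beeps is determined by its local input and what it heard at earlier ticks. Its head predicates in round $j$ are determined by its local input and what it hears in the first $s(j+1)$ ticks. In a tree, the behaviour of a node depends only on the subtree below it.

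Let $t=\lfloor\ell/(8\log\Delta)\rfloor\ge2$, and let $u$ and $L$ be as in Lemma \ref{lem:cover}. Then $u\ge\Delta/6$ and $t\ge\ell/(16\log\Delta)$, so
\[
L\ge\frac{\Delta^2\ell}{576\log\Delta},\qquad H:=\Delta^{2t+2}\le\Delta^{3t}\le2^{3\ell/8}.
\]
An \textbf{$i$-gadget} is a tree of height $i$ with identifiers and with two valuations of $p$, called versions $0$ and $1$. We require that the numbers of nodes satisfying $p$ in the two versions have different parities. For $i\ge1$, we also require that the root has the same local input in both versions and hears the same in the first $iL$ ticks. In all cases, the root then beeps identically in both versions during the first $iL$ ticks.

We construct families of $i$-gadgets with pairwise disjoint sets of identifiers. Half of the identifiers give $2^{\ell-1}$ one-node $0$-gadgets. The other half is reserved for inner nodes.

Suppose that we have at least $H$ $i$-gadgets. Let $B^\beta_G$ be the set of ticks among $iL+1,\dots,(i+1)L$ at which the root of $G$ beeps in version $\beta$. Choose $G_0,\dots,G_{\Delta-1}$ by Lemma \ref{lem:cover}, and attach them below a new root where $p$ is false. For $j\ge1$, fix $G_j$ in version $\beta_j$. The two versions of the new tree are given by the two versions of $G_0$.

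The parities of these versions differ. During the first $iL$ ticks, each child of the new root beeps identically in both versions. During the next $L$ ticks, whenever the root of $G_0$ beeps in either version, so does another child. Hence the new tree is an $(i+1)$-gadget.

We repeat this while at least $H$ of the $i$-gadgets are unused. From $f\ge2H$ of them, we obtain at least $(f-H)/\Delta\ge f/(2\Delta)$ new gadgets. For $i\le T$, we have $(2\Delta)^i\le\Delta^{3i/2}\le2^{3\ell/8}$. By induction, the number of $i$-gadgets is thus at least
\[
2^{\ell-1}/(2\Delta)^i\ge2^{5\ell/8-1}\ge2H .
\]
Each level has at most $1/\Delta$ times as many gadgets as the previous one, so the reserved identifiers suffice.

Take a $T$-gadget. The circuit gives different outputs at its root in the two versions. In all rounds $j$ with $s(j+1)\le TL$, the head predicates at the root agree in the two versions. The program therefore cannot output in any such round, which proves the first claim. If its delay is $D$, then $TL/s<D(T+2)+1\le4DT$, and so $D>L/(4s)$.
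\end{proof}

The models in this proof can be padded with isolated nodes to have exactly $2^\ell$ nodes. The bound thus also holds under the convention $\ell=\lceil\log n\rceil$ of \cite{ahhk}. The proof does use directed edges, and we make no claim of optimality for symmetric graphs.

\section{Colouring with short programs}

For fixed $\Delta$, the paper \cite{ahhk} gives programs of size $\ordo(\log n)$ that compute a $(\Delta+1)$-colouring in $\ordo(\log n\log\log n\log^*n)$ rounds. These programs belong to an extension of $\msc$ with a separate diamond for each neighbour. Converting them to $\msc$ as in \cite{ahhk} takes the running time to at least $n$. Theorem \ref{thm:upper} gives a faster program in $\msc$ itself.

\begin{corollary}\label{cor:colour}
Fix $\Delta$. For every $n\geq 4$, there is an $\msc$-program of size $\ordo(\log n)$ that properly colours every undirected $n$-node graph of maximum degree at most $\Delta$, given $\lceil\log n\rceil$-bit identifiers, with $\Delta+1$ colours in $(\log\log n)^{\ordo(1)}$ rounds.
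\end{corollary}

The proof, given in the appendix, implements the colour reduction of \cite{cv,gps} by a circuit of linear size and logarithmic depth.

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:compile}:}
\begin{proof}
We use the following result of Nassimi and Sahni \cite{ns}. Consider the perfect shuffle network of $M$ units, each storing $\ordo(1)$ words and having at most three adjacent units. In $\ordo(\log^2M)$ deterministic steps, every unit can read a word from a unit of its choice, with concurrent reads allowed. The same holds for writing, if the destinations are distinct.

Place one processor and $\ordo(1)$ cells of the machine in each unit, and treat the $\ordo(1)$ cell positions one after another. A machine step then takes $\ordo(w^2)$ network steps. In a network step, each unit runs a fixed program on $\ordo(1)$ words and copies $\ordo(1)$ words from adjacent units.

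The local work of a unit is done by a fixed Turing machine in space $\ordo(w)$ and time $w^{\ordo(1)}$. We keep the words of the unit in fixed tape positions. Each tape cell is represented by $\ordo(1)$ head predicates, which record its symbol and, if the head is there, the control state. The next value of a tape cell is a fixed Boolean function of three consecutive tape cells. A unit therefore needs clauses of total size $\ordo(w)$. Its index and the parameters are set by terminal clauses.

One further Turing machine serves as a clock. It allows the same number of rounds for every local computation, and it marks the ends of the phases by making signal predicates true for one round. It behaves identically at all nodes. To let a signal $T$ assign the value of $\varphi$ to a predicate $H$ with the ordinary body $\psi$, we use
\[
H\mathrel{:-}(T\wedge\varphi)\vee(\neg T\wedge\psi).
\]
With $\varphi$ a predicate of an adjacent unit, this performs a transfer. With $\varphi=\Diamond X_i$, it updates bit $i$ of $Y$. With $\varphi=X_{\gamma(i)}$, it updates bit $i$ of $Z$. Restarting the Turing machines and loading the inputs are done in the same way. Each predicate is affected by $\ordo(1)$ signals, so the total size is $\ordo(Mw)$.
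\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:tools}:}
\begin{proof}
The first claim follows from Batcher's network \cite{batcher} and the usual doubling algorithm for prefix sums.

For the second claim, note that $\mathbb F_q$ has a primitive root of unity of order $2^{A\lambda}$, which we supply as a parameter. Polynomials of degree $\ordo(L)$ can thus be multiplied by the fast Fourier transform, and divided with remainder by Newton iteration. Both use $\ordo(L)$ processors and cells and $w^{\ordo(1)}$ steps \cite[Chapter 8]{jaja}.

The algorithms of \cite{bm} for evaluation and interpolation traverse the tree of products of the linear factors given by the points, level by level. The tree has $\ordo(\log L)$ levels. The work on a level consists of independent multiplications and divisions of total size $\ordo(L)$. Instead of storing the tree, we recompute each level from the leaves when it is needed. This keeps the memory at $\ordo(L)$ cells and multiplies the time by $\ordo(\log L)$.

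For the third claim, let $z=\lfloor\log(Mw)\rfloor$ and $j<z$. Set bit $i$ of $X$ to bit $j$ of the number $i$, for all $i$. After the next step, bit $i$ of $Z$ equals bit $j$ of $\gamma(i)$. The numbers $\gamma(i)<2^z$ can be chosen freely, so $\gamma$ provides $z=\ordo(w)$ arbitrary pages of $M$ words each.

If $Mw$ is a sufficiently large multiple of $\Delta+\ell$, then $z\ge\lambda$ and $Mz\ge3\ell$. The pages then hold all the coefficients of $g$. Write $g(a)=\sum_{j<z}a^{jM}g_j(a)$, where $g_j$ is the polynomial on page $j$. We load the pages one at a time and apply the second claim.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor:colour}:}
\begin{proof}
Let $\ell=\lceil\log n\rceil$. We may assume that $\ell$ is large in terms of $\Delta$, since otherwise the last phase below suffices. The state of the circuit consists of an $\ell$-bit colour, initially the identifier, and a unary round counter of length $\log^*\ell+\ordo(1)$.

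Suppose that the colouring is proper and all colours are less than $2^L$. For each $j\le\Delta$, a node finds the lowest position $i_j$ at which its colour differs from the colour in its $j$th input. It takes $i_j=0$ if there is no such position. It forms the pair of $i_j$ and its own bit at $i_j$. The new colour is obtained by interleaving the binary representations of these $\Delta$ pairs, so it is less than $2^{\Delta\lceil\log2L\rceil}$.

Let $v'$ be the $j$th neighbour of $v$. If the $j$th pairs of $v$ and $v'$ have the same position, then their bits differ, by the choice of that position at $v$. Hence the new colouring is proper. After $\log^*\ell+\ordo(1)$ rounds, the colours are bounded by a constant depending only on $\Delta$.

In the last phase, we remove the colours above $\Delta$, one per round. Each node of the current colour takes the least colour in $\{0,\dots,\Delta\}$ that appears in none of its $\Delta$ inputs. These nodes are pairwise non-adjacent, so the colouring stays proper. When all such colours are gone, the nodes output.

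The lowest differing position is marked by a prefix disjunction, which has size $\ordo(\ell)$ and depth $\ordo(\log\ell)$ \cite{lf}. To write the marked position in binary, form the binary tree of disjunctions over the marks. Bit $i$ of the position is the disjunction of every second gate at height $i$. This also has size $\ordo(\ell)$ and depth $\ordo(\log\ell)$.

We thus have an $\mpc$ of size $\ordo(\ell)$ and depth $\ordo(\log\ell)$ that outputs after $\log^*\ell+\ordo(1)$ rounds. Theorem \ref{thm:upper}(a) gives a program of size $\ordo(\ell)$ that outputs after $(\log\ell)^{\ordo(1)}$ rounds.
\end{proof}

\end{document}
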